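\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\ex}{ex}
\newcommand{\taco}{\mathsf{taco}}
\newcommand{\mariposa}{\mathsf{mariposa}}
\newcommand{\bat}{\mathsf{bat}}
\newcommand{\nested}{\mathsf{nested}}
\newcommand{\crossing}{\mathsf{crossing}}
\newcommand{\ears}{\mathsf{ears}}
\newcommand{\swords}{\mathsf{swords}}
\newcommand{\david}{\mathsf{david}}

\title{\MakeUppercase{A Short Proof of the Tur\'an-Type Theorems for Triangles in Convex Point Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Two triangles on a convex point set form one of 8 configurations. For each
  of the 256 sets of configurations, Aronov, Dujmovi\'c, Morin, Ooms, and
  da Silveira asked how many triangles on $n$ points can avoid that set.
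  They answered 248 of these questions to within a factor of $\log n$ and
  showed that the other 8 amount to tripod packing. We give a short,
  self-contained proof of their whole classification, based on one pruning
  lemma. The proof also removes the logarithm from 100 of the 114 cases in
  which it appeared.
\end{abstract}

\tableofcontents

\section{Introduction}

Number the vertices of a convex $n$-gon by $[n]=\{1,\ldots,n\}$ in
counterclockwise order, and let $x$ and $y$ be distinct triangles on these
vertices. If they have a common edge, they form a $\taco$ when they lie on
the same side of it and a $\mariposa$ when they do not. Otherwise, walk once
around the polygon, starting from the common vertex if there is one, and
record the owner of each unshared vertex. Up to exchanging the two letters,
and up to rotation if no vertex is shared, there are six possible words:
\begin{center}
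  \begin{tabular}{|c|c|c||c|c|c|}\hline
    \multicolumn{3}{|c||}{one common vertex} & \multicolumn{3}{c|}{no common vertex}\\ \hline
    $xxyy$ & $xyyx$ & $xyxy$ & $xxxyyy$ & $xxyyxy$ & $xyxyxy$ \\
    $\bat$ & $\nested$ & $\crossing$ & $\ears$ & $\swords$ & $\david$ \\ \hline
  \end{tabular}
\end{center}
In the last three configurations, the vertices of $y$ occupy one, two, and
three, respectively, of the arcs into which $x$ cuts the polygon. The names
are those of Aronov et al.~\cite{admos}.

For a set $X$ of configurations, a set of triangles is \emph{$X$-free} if no
two of its members form a configuration in $X$, and $\ex(n,X)$ is the maximum
size of an $X$-free set. We always write a triangle as $(a,b,c)$ with
$a<b<c$, and call these its \emph{first}, \emph{middle}, and \emph{last}
vertices. As an example of the use of this order,
\[
   \ex(n,\{\taco,\nested,\crossing\})=n-2 \, ,
\]
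since two triangles with the same middle vertex always form one of these three
configurations, while two triangles of a triangulation never do.

\subsection{Previous Work}

Bra\ss, Rote, and Swanepoel \cite{brs} proved a linear bound for
$X=\{\ears,\swords,\bat,\nested\}$, and Bra\ss\ \cite{brass} found the order
of $\ex(n,X)$ for every single configuration and for several pairs.
Aronov et al.~\cite[Table~2]{admos} then treated all 256 sets. Their proof
passes to a top/bottom version of the problem, at the cost of a logarithmic
factor, and encodes it as a puzzle played in rounds on a grid. They prove
linear bounds for eight such puzzles, one at a time, and combine these with
constructions and with the results of \cite{brass,brs}.

Later, F\"uredi, Jiang, Kostochka, Mubayi, and Verstra\"ete \cite{fjkmv} and
F\"uredi, Mubayi, O'Neill, and Verstra\"ete \cite{fmov} obtained sharper, often
exact, bounds for single configurations and for the cubic cases. We know of
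no second proof of the full classification.

\subsection{New Results}

The classification is governed by four sets of configurations:
\begin{align*}
  A_1&=\{\taco,\nested,\crossing\}\,, & A_2&=\{\nested,\swords\}\,,\\
  A_3&=\{\taco,\crossing,\swords,\david\}\,, & A_4&=\{\taco,\bat,\ears,\swords\}\,.
\end{align*}
Call $X$ \emph{blocking} if it intersects all four.

A \emph{tripod} consists of the three closed rays that leave a point of
$\mathbb{R}^3$, its \emph{top}, in the positive coordinate directions. Stein's
tripod packing problem \cite{stein} asks for $\tau(n)$, the largest number of
pairwise disjoint tripods with tops in $[n]^3$.

\begin{thm}\label{thm:main}
  For every set $X$ of configurations, $\ex(n,X)$ grows as follows.
  \begin{center}\upshape
  \begin{tabular}{|c|p{8.3cm}|c|c|}\hline
    & Condition on $X$ & $\ex(n,X)$ & Sets \\ \hline
    (a) & $X\subseteq\{\mariposa,\bat,\ears\}$ & $\Theta(n^3)$ & 8 \\ \hline
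    (b) & not blocking, and not in (a) & $\Theta(n^2)$ & 86 \\ \hline
    (c) & contains all seven configurations other than $\mariposa$ & $\Theta(1)$ & 2 \\ \hline
    (d) & blocking, contains $\swords$ or $\crossing$, and not in (c) & $\Theta(n)$ & 138 \\ \hline
    (e) & blocking, contains $\david$ but neither $\swords$ nor $\crossing$
        & $\Omega(n)$, $O(n\log n)$ & 14 \\ \hline
    (f) & blocking, contains none of $\swords$, $\crossing$, $\david$ & $\Theta(\tau(n))$ & 8 \\ \hline
  \end{tabular}
  \end{center}
\end{thm}

Theorem~\ref{thm:main} contains the classification in \cite{admos}, and
improves its upper bound from $O(n\log n)$ to $O(n)$ for 100 of the sets in
row~(d). The constructions for Theorem~\ref{thm:main} and the connection with
tripods come from \cite{admos}; our contribution is the proof of the upper
bounds. Each $A_i$ is the set of configurations in a construction of quadratic
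size. The key observation is that one of these same four sets appears, in
full, as soon as two triangles have a common last vertex that each of them can
exchange for a later one. For blocking $X$, this disposes of almost all the
shared edges that make the puzzles of \cite{admos} laborious.

Section~\ref{sec:easy} collects three routine facts.
Section~\ref{sec:pruning} proves the pruning lemma, and
Section~\ref{sec:bounds} completes the proof of Theorem~\ref{thm:main}.
No outside result is used in that proof. Section~\ref{sec:log} is a supplement
that determines the order of growth for 12 of the 14 sets in row~(e), and
shows that the logarithm is sometimes necessary.

\section{Easy Results}\label{sec:easy}

The \emph{reflection} $v\mapsto n+1-v$ preserves all eight configurations and
exchanges first vertices with last vertices. We use this symmetry several times.

\subsection{Configurations from Signs}

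The \emph{type} of two distinct triples $(a,b,c)$ and $(a',b',c')$ is the list
of signs of $a'-a$, $b'-b$, and $c'-c$, up to reordering the list and negating
all of its entries. Two triangles are \emph{aligned} if
$\max\{a,a'\}<\min\{b,b'\}$ and $\max\{b,b'\}<\min\{c,c'\}$. In particular,
triangles with the same middle vertex are aligned.

\begin{lem}\label{lem:signs}
  The configuration of two aligned triangles is determined by their type:
  \begin{center}
  \begin{tabular}{|c|c|c|c|c|}\hline
    $(0,0,+)$ & $(0,+,-)$ & $(0,+,+)$ & $(+,+,-)$ & $(+,+,+)$ \\
    $\taco$ & $\nested$ & $\crossing$ & $\swords$ & $\david$ \\ \hline
  \end{tabular}
  \end{center}
  The first two columns also hold for triangles that are not aligned.
\end{lem}

\begin{proof}
  In type $(0,0,+)$, the two unshared vertices are on the same side of the
  common edge. In type $(0,+,-)$, after possibly exchanging the triangles, the
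  order is one of
  \[
    a=a'<b<b'<c'<c\,,\qquad a<a'<b=b'<c'<c\,,\qquad a<a'<b'<b<c=c'\,,
  \]
  and each of these is $\nested$. For aligned triangles, a walk around the
  polygon meets $\{a,a'\}$, $\{b,b'\}$, and $\{c,c'\}$ in turn, reading $xy$ for
  each $+$ and $yx$ for each $-$. The last three types thus give the words
  $xy\,xy$, $xy\,xy\,yx$, and $xy\,xy\,xy$.
\end{proof}

\subsection{One Role per Vertex}

A set of triangles is \emph{consistent} if each vertex can be given one of the
roles first, middle, and last, so that it plays that role in every triangle
containing it. A consistent set has no $\mariposa$, because two of its
triangles with a common edge have type $(0,0,+)$. The next lemma is the
familiar colouring argument of Erd\H{o}s and Kleitman \cite{ek}.

\begin{lem}\label{lem:roles}
  Every set $S$ of triangles has a consistent subset of size at least $|S|/27$.
\end{lem}

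\begin{proof}
  Assign roles independently and uniformly at random, and keep the triangles
  whose three vertices receive the correct roles. The expected number kept is
  $|S|/27$.
\end{proof}

\subsection{A Quadratic Upper Bound}

The following bounds are due, up to the constant, to Bra\ss\ \cite{brass}. One
deletion argument, of the kind used for crossing paths in \cite{fjkmv}, gives
all five.

\begin{lem}\label{lem:quadratic}
  If $X$ contains $\taco$, $\nested$, $\crossing$, $\swords$, or $\david$, then
  $\ex(n,X)\le 4\binom n2$.
\end{lem}

\begin{proof}
  Start with more than $4\binom n2$ triangles and make three successive passes.
  First, for each pair $(a,b)$, discard the triangles $(a,b,\cdot)$ with the
  smallest and largest last vertex. Next, for each $(a,c)$, discard the
  remaining triangle $(a,\cdot,c)$ with the largest middle vertex. Finally, for
  each $(b,c)$, discard the remaining triangle $(\cdot,b,c)$ with the largest
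  first vertex.

  Some $t_0=(a,b,c)$ survives. Going back through the passes, we find triangles
  $t_1=(a',b,c)$, $t_2=(a',b',c)$, and $t^\pm=(a',b',c^\pm)$ with
  $a<a'<b<b'<c^-<c<c^+$. By Lemma~\ref{lem:signs}, the pairs $t_0t_1$, $t_1t^-$,
  $t_0t_2$, $t_0t^-$, and $t_0t^+$ form the five configurations, in the order
  listed.
\end{proof}

\section{Pruning}\label{sec:pruning}

A set of triangles is \emph{pruned} if it is consistent and any two of its
triangles with the same middle vertex have different first vertices and
different last vertices. Subsets and reflections of pruned sets are pruned.

\begin{lem}\label{lem:prune}
  If $X$ is blocking, then every $X$-free set $S$ has a pruned subset of size at
  least $|S|/27-n$.
\end{lem}

\begin{proof}
  Let $S'$ be the consistent subset given by Lemma~\ref{lem:roles}. Call
  $(a,b,c)\in S'$ \emph{extendable} if $(a,b,d)\in S'$ for some $d>c$. We claim
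  that no two extendable triangles have the same last vertex.

  Suppose that $t=(a,b,c)$ and $t'=(a',b',c)$ are two such triangles, with
  extensions $u=(a,b,d)$ and $u'=(a',b',d')$. We may assume that $(a,b)$
  precedes $(a',b')$ lexicographically. Consistency gives $b\ne a'$, which
  leaves four cases:
  \begin{center}
  \begin{tabular}{|c|c|c|c|c|}\hline
    Case & Order & $t,t'$ & $u,t'$ & $t,u'$ \\ \hline
    1 & $a=a'$ or $b=b'$ & $\taco$ & $\nested$ & $\crossing$ \\
    2 & $a<a'<b'<b$ & $\nested$ & $\swords$ & $\swords$ \\
    3 & $a<a'<b<b'$ & $\crossing$ & $\swords$ & $\david$ \\
    4 & $a<b<a'<b'$ & $\bat$ & $\ears$ & $\swords$ \\ \hline
  \end{tabular}
  \end{center}
  In Cases 1--3 the pairs are aligned, and the entries come from
  Lemma~\ref{lem:signs}. In Case~4 the words are $xxyy$, $xxyyyx$, and $xxyyxy$.
  Moreover, $t$ and $u$ always form a $\taco$. So in Case~$i$ every
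  configuration of $A_i$ occurs in $S$. Since $X$ intersects $A_i$, this is a
  contradiction, and the claim holds.

  Discard the extendable triangles, at most one for each last vertex. By
  reflection, we can also discard every $(a,b,c)$ such that $(z,b,c)\in S'$ for
  some $z<a$, at a cost of at most one triangle for each first vertex. At most
  $n$ triangles are lost, and what remains is pruned.
\end{proof}

\section{Upper and Lower Bounds}\label{sec:bounds}

A blocking set intersects $A_2$, so it contains $\swords$ or $\nested$. We
bound the size of a pruned set in each case, and then turn to tripods and
constructions.

\subsection{Pruned Sets without Swords}

\begin{thm}\label{thm:swords}
  A pruned $\{\swords\}$-free set has at most $2n$ triangles.
\end{thm}

\begin{proof}
  For each middle vertex, discard its two triangles with the largest last
  vertices (or all of them, if it has fewer than two). Since no vertex has two
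  roles, it suffices to show that each last vertex belongs to at most two
  survivors. Suppose instead that $t_i=(a_i,b_i,c)$ survives for $i=1,2,3$. The
  set is pruned, so we may assume $b_1<b_2<b_3$. The two triangles discarded at
  each $b_i$ end after $c$ and have different first vertices.

  Let $(v,b_3,d)$ be a triangle discarded at $b_3$, and let $i\in\{1,2\}$. Since
  $b_i<b_3<c<d$, the vertices $b_3$ and $d$ lie in different arcs of $t_i$. To
  avoid $\swords$, either $v$ is a vertex of $t_i$, necessarily $a_i$, or $v$
  lies in the third arc. In both cases $a_i\le v<b_i$. Hence $a_2\le v<b_1$.

  Now choose a triangle $(w,b_1,e)$ discarded at $b_1$ with $w\ne a_2$. We have
  \[ a_2<b_1<b_2<c<e \, , \]
  so this triangle shares no vertex with $t_2$, and its arc from $b_1$ to $e$
  contains exactly two vertices of $t_2$. The two triangles form $\swords$, a
  contradiction.
\end{proof}

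\subsection{Pruned Sets without Nested Pairs}

\begin{thm}\label{thm:nested}
  Let $S$ be pruned and $\{\nested\}$-free. If $S$ has no $\crossing$, then
  $|S|\le n$. If $S$ has no $\david$, then $|S|\le 2n(1+\log_2 n)$.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:signs}, two triangles of $S$ with the same middle vertex must
  form a $\crossing$. This gives the first bound.

  Suppose that $S$ has no $\david$. After a reflection, if necessary, at least
  half of its triangles $(a,b,c)$ satisfy $b-a\le c-b$. Keep only these, and give
  each the label $(a,\lfloor\log_2(b-a)\rfloor)$. Since $b-a<n/2$, there are at
  most $n\log_2 n$ labels. For each label, mark the triangle with the largest
  middle vertex. For each middle vertex, mark the triangle with the smallest
  first vertex. It suffices to show that every triangle we kept is marked.

  If $t=(a,b,c)$ is unmarked, let $q=(a,b^+,c^+)$ be the triangle marked for its
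  label, and let $p=(a^-,b,c^-)$ be the one marked for its middle vertex. Since
  $S$ is pruned, $b<b^+$, $a^-<a$, and $c^-\ne c$. Neither $p$ nor $q$ is
  $\nested$ with $t$, so Lemma~\ref{lem:signs} gives $c^-<c\le c^+$. The common
  label of $t$ and $q$ gives $b^+-a<2(b-a)$, and therefore
  \begin{equation}\label{eq:scale}
     b^+-b \;<\; b-a \;<\; b-a^- \;\le\; c^--b \, .
  \end{equation}
  Thus $a^-<a<b<b^+<c^-<c^+$, so $p$ and $q$ form a $\david$, a contradiction.
\end{proof}

The triangles $p,t,q$ correspond to the $\Gamma$-configuration of \cite{admos}.
The labels take the place of the top/bottom recursion used there.

\subsection{Tripod Packing}

Let $m=\lfloor n/3\rfloor\ge1$ and, for $(i,j,k)\in[m]^3$, define the triangle
\[ \phi(i,j,k)=(i,\;m+j,\;2m+k) \, . \]
Any two such triangles are aligned, and $\phi$ preserves types.

\begin{thm}\label{thm:tripods}
  If $\{\taco,\nested\}\subseteq X\subseteq\{\taco,\nested,\mariposa,\bat,\ears\}$,
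  then \[ \tau(n)/125\le\ex(n,X)\le\tau(n) \, . \]
\end{thm}

\begin{proof}
  Tripods with distinct tops $p$ and $q$ meet exactly when
  $q-p=\lambda e_i-\mu e_j$ for some $\lambda,\mu\ge0$ and some standard basis
  vectors $e_i,e_j$. This says that $p$ and $q$ have type $(0,0,+)$ or $(0,+,-)$.
  By Lemma~\ref{lem:signs}, the triangles of an $X$-free set, read as points of
  $[n]^3$, are therefore the tops of a packing. By the same lemma, $\phi$ maps
  the tops of any packing in $[m]^3$ to an $X$-free set. So
  $\tau(m)\le\ex(n,X)\le\tau(n)$. Finally, $n\le5m$, so 125 translates of $[m]^3$
  cover $[n]^3$ and $\tau(n)\le125\,\tau(m)$.
\end{proof}

The numerical bounds quoted in \cite{admos} for these eight sets are known
bounds on $\tau(n)$, and so they carry over: $\tau(n)\in\Omega(n^{1.546})$ by a
construction of Gowers and Long \cite{gl}, and
$\tau(n)\le n^2/e^{\Omega(\log^*n)}$ by Fox's bound for the triangle removal
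lemma \cite{fox}.

\subsection{Lower Bounds}

These are, with small changes, the constructions of \cite{admos,brass}. In
coordinates, they can be checked with Lemma~\ref{lem:signs}.

\begin{thm}\label{thm:lower}
  There are sets of triangles on $[n]$ of the following sizes:
  \begin{enumerate}
    \item $\Omega(n^3)$, with no $\mariposa$, $\bat$, or $\ears$;
    \item $\Omega(n^2)$, using only configurations in $A_r$, for any given
      $r\in\{1,2,3,4\}$;
    \item $\Omega(n)$, using only one given configuration other than $\mariposa$.
  \end{enumerate}
\end{thm}

\begin{proof}
  All of $i,j,k$ range over $[m]$.
  \begin{enumerate}
  \item Take all triangles $\phi(i,j,k)$.

  \item For $A_1$, take all $\phi(i,j,1)$; every type contains a $0$.
  For $A_2$, take all $\phi(i,j,k)$ with $i+j+k=m$; every type contains both $+$
  and $-$. For $A_3$, take all $\phi(i,i,k)$; every type has two equal entries,
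  so $(0,+,-)$ does not occur. For $A_4$, take all $(2i-1,2i,2m+k)$. Two of these
  form a $\taco$ if they have the same $i$ and a $\bat$ if they have the same
  $k$. Otherwise they share no vertex, and they do not form a $\david$ because
  $2i-1$ and $2i$ are consecutive.

  \item For $\taco$, $\nested$, $\crossing$, $\swords$, and $\david$, take,
  respectively, the triangles
  \[
    \phi(i,1,1)\,,\quad \phi(i,m+1-i,1)\,,\quad \phi(i,i,1)\,,\quad
    \phi(i,i,m+1-i)\,,\quad \phi(i,i,i)\,.
  \]
  For $\bat$, take $(2i-1,2i,3m)$, and for $\ears$, take $(3i-2,3i-1,3i)$.\qedhere
  \end{enumerate}
\end{proof}

\subsection{Filling In the Table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Theorem~\ref{thm:lower} gives the lower bounds in rows (a), (b), (d), and (e).
  The upper bound is trivial in (a) and is Lemma~\ref{lem:quadratic} in (b).
  In (c), a consistent $X$-free set has at most one triangle, so
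  $1\le\ex(n,X)\le27$ by Lemma~\ref{lem:roles}.

  In the other rows $X$ is blocking. If $\swords\in X$, then
  Lemma~\ref{lem:prune} and Theorem~\ref{thm:swords} give $\ex(n,X)\in O(n)$.
  Otherwise $\nested\in X$, because $X$ intersects $A_2$. Then
  Lemma~\ref{lem:prune} and Theorem~\ref{thm:nested} give $O(n)$ if
  $\crossing\in X$, and $O(n\log n)$ if $\david\in X$. If $X$ contains neither,
  then $\taco\in X$, because $X$ intersects $A_3$, and Theorem~\ref{thm:tripods}
  gives row~(f).
\end{proof}

\section{The Logarithm is Sometimes Necessary}\label{sec:log}

The proof of the classification is complete, but a little more can be said
about row~(e). The sets in that row consist of $\nested$, $\david$, at least one
of $\taco$, $\bat$, and $\ears$, and possibly $\mariposa$.

\begin{thm}
  Let $X$ be a set in row \textup{(e)}. If $\bat,\ears\notin X$, then
  $\ex(n,X)\in\Theta(n\log n)$. If $\ears\in X$ or $\{\taco,\bat\}\subseteq X$,
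  then $\ex(n,X)\in\Theta(n)$.
\end{thm}

\begin{proof}
  For the first statement we use a doubling construction, in the spirit of the
  $n\log n$ constructions for forbidden 0--1 matrices \cite{furedi}. Call a vertex
  \emph{free} if it is not the middle vertex of any triangle. Let $S_0$ have one
  vertex and no triangles. To obtain $S_{k+1}$, place two copies of $S_k$ one
  after the other, with a new vertex $b$ between them. For each free vertex $v$ of
  the first copy, add the triangle $(v,b,v')$, where $v'$ is the twin of $v$ in
  the second copy. By induction, $S_k$ has $2^{k+1}-1$ vertices, $2^k$ free
  vertices, and $k2^{k-1}$ triangles.

  Two new triangles form a $\crossing$, and two old triangles from different
  copies form $\ears$. A new triangle has just one vertex in the copy containing
  a given old triangle $t$. If this vertex belongs to $t$, then it is first or
  last in $t$, and the pair is a $\bat$. If not, the pair is $\ears$ or $\swords$,
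  since the other two vertices lie in one arc of $t$. So only these four
  configurations occur, and $\ex(n,X)\in\Omega(n\log n)$.

  For the second statement, Lemma~\ref{lem:prune} lets us consider a pruned
  $X$-free set $S$. If $\ears\in X$, then every first vertex used by $S$ precedes
  every last vertex used by $S$. Each middle vertex therefore precedes all the
  last vertices or follows all the first vertices. By reflection, we may assume
  that at least half the triangles have a middle vertex of the former kind. Apply
  the marking argument of Theorem~\ref{thm:nested} to these, with $a$ alone as the
  label. The inequality $b^+<c^-$ now holds without \eqref{eq:scale}, so
  $|S|\le4n$.

  If $\{\taco,\bat\}\subseteq X$, then any two triangles of $S$ with a common
  vertex form a $\crossing$. At each first vertex, mark the triangle that ends
  latest, and at each last vertex, mark the one that starts earliest. An unmarked
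  $(a,b,c)$ would cross marked triangles $(a^-,b^-,c)$ and $(a,b^+,c^+)$ with
  $a^-<a<b^-<b<b^+<c<c^+$, and these two would form a $\david$. So $|S|\le2n$.
\end{proof}

Apart from tripod packing itself, this leaves the order of growth undetermined
only for $\{\nested,\bat,\david\}$, with or without $\mariposa$.

\begin{thebibliography}{10}

\bibitem{admos}
B.~Aronov, V.~Dujmovi\'c, P.~Morin, A.~Ooms, and L.~F. Schultz Xavier da Silveira.
More Tur\'an-type theorems for triangles in convex point sets.
\emph{Electron. J. Combin.}, 26(1):P1.8, 2019. arXiv:1706.10193.

\bibitem{brass}
P.~Bra\ss. Tur\'an-type extremal problems for convex geometric hypergraphs.
In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, pages 25--33.
AMS, 2004.

\bibitem{brs}
P.~Bra\ss, G.~Rote, and K.~J. Swanepoel.
Triangles of extremal area or perimeter in a finite planar point set.
\emph{Discrete Comput. Geom.}, 26:51--58, 2001.

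\bibitem{ek}
P.~Erd\H{o}s and D.~J. Kleitman.
On coloring graphs to maximize the proportion of multicolored $k$-edges.
\emph{J. Combin. Theory}, 5:164--169, 1968.

\bibitem{fox}
J.~Fox. A new proof of the graph removal lemma.
\emph{Ann. of Math.}, 174:561--579, 2011.

\bibitem{furedi}
Z.~F\"uredi. The maximum number of unit distances in a convex $n$-gon.
\emph{J. Combin. Theory Ser. A}, 55:316--320, 1990.

\bibitem{fjkmv}
Z.~F\"uredi, T.~Jiang, A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete.
Extremal problems for convex geometric hypergraphs and ordered hypergraphs.
arXiv:1906.04575, 2019.

\bibitem{fmov}
Z.~F\"uredi, D.~Mubayi, J.~O'Neill, and J.~Verstra\"ete.
Extremal problems for pairs of triangles.
\emph{J. Combin. Theory Ser. B}, 155:83--110, 2022.

\bibitem{gl}
W.~T. Gowers and J.~Long. The length of an $s$-increasing sequence of $r$-tuples.
\emph{Combin. Probab. Comput.}, 30:686--721, 2021.

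\bibitem{stein}
S.~K. Stein. Packing tripods. \emph{Math. Intelligencer}, 17(2):37--39, 1995.

\end{thebibliography}

\end{document}
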